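\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sth}{s_{\rm th}}
\newcommand{\aeff}{\alpha'_{\rm eff}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\title{Upper bounds on the Regge slopes of the $f_0(500)$ and $K_0^*(700)$ resonances from their poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-ordinary Regge behavior of the light scalar mesons has been inferred from three-parameter numerical fits that impose elastic unitarity at all energies. Within the same single-Regge-pole framework, we prove that the position and complex residue of a resonance pole bound the slope of its trajectory from above, for any inelasticity. For central pole parameters we obtain $\alpha'<0.42\GeV^{-2}$ for the $f_0(500)$ and $\alpha'<0.45\GeV^{-2}$ for the $K_0^*(700)$, against $0.8$--$0.9\GeV^{-2}$ for ordinary mesons. We also bound the local slope at each resonance. The mass, width and modulus of the coupling of the $K_0^*(700)$ were known to admit an ordinary slope; the phase of the coupling removes this ambiguity. For both mesons, an ordinary $\alpha'$ remains excluded if a background factor rotates the residue by up to $60^\circ$ or rescales it by up to a factor of two.
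\end{abstract}

\section{Introduction}

A Regge trajectory connects resonances of different spin, and its slope measures the scale of the force that binds them. Quark-antiquark mesons lie on nearly straight trajectories with slopes of $0.8$--$0.9\GeV^{-2}$ \cite{slopes}. A meson that cannot lie on such a trajectory is likely to have another origin.

Londergan, Nebreda, Pel\'aez and Szczepaniak \cite{proc,LNPS} obtained the trajectory of the $f_0(500)$, or $\sigma$, by solving the integral equations of \cite{EK} numerically and fitting three constants to the pole position and to the modulus of the coupling $g$. They found $\alpha'=0.002^{+0.050}_{-0.001}\GeV^{-2}$, while a fit with $\alpha'$ fixed at the $\rho(770)$ value failed. The method was later applied to other mesons \cite{Carrasco,PR17}, giving $\alpha'=0.15\pm0.03\GeV^{-2}$ for the $K_0^*(700)$, or $\kappa$. The $\sigma$ trajectory has also been extracted numerically from an isobar model with a different form of the residue \cite{Stamen}.

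The argument of \cite{proc,LNPS,PR17} against an ordinary slope has two gaps. First, it imposes elastic unitarity up to infinite energy, although the slope could be built up by inelastic channels. Second, a fit does not exclude other solutions, and these do occur: Pel\'aez and Rodas found that $\alpha'=0.9\GeV^{-2}$ also reproduces the position and $|g|$ of the $\kappa$ pole, and needed real-axis data to discard it \cite{PR17}.

Here we close both gaps. We derive inequalities that hold whatever $\im\alpha\ge0$ does in the inelastic region and that use nothing but the pole, now including the phase of $g$. We do not determine a best-fit slope, and our limits lie well above the elastic fits. What we strengthen is the exclusion of ordinary slopes, which becomes a proof for an infinite-dimensional class of trajectories.

The positivity property of $\alpha(s)$ that we use is classical \cite{Collins}. Nevanlinna--Pick inequalities were recently applied to the masses of zero-width resonances \cite{Banerjee}. The link between the phase of a residue and the angle at which the pole is seen from threshold has been stressed in \cite{Ceci}. We know of no earlier bound on a Regge slope from a single complex pole.

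\section{Slope bounds from a resonance pole}

As in \cite{LNPS,PR17}, we describe the $S$-wave by one Regge pole with an Adler zero at $s_A$,
\begin{equation}
t(s)=-\frac{\beta(s)}{\alpha(s)},\qquad \beta(s)=(s-s_A)E(s),\qquad
E(s)=\frac{\gamma(s)\,\hat s^{\alpha(s)}}{\Gamma(\alpha(s)+5/2)} .
\label{model}
\end{equation}
Here $\hat s=4q^2/s_0$, $q$ is the center-of-mass momentum and $s_0=1\GeV^2$. We write $\rho=2q/\sqrt s$, and continue all functions from the physical region into the upper half plane. Our assumptions are the following.

\begin{itemize}
\item[(A)] The trajectory obeys
\begin{equation}
\alpha(s)=\alpha_0+\alpha's+\frac s\pi\int_{\sth}^\infty ds'\,\frac{\im\alpha(s')}{s'(s'-s)},\qquad \im\alpha\ge0,
\label{disp}
\end{equation}
and is negative below the threshold $\sth$, so that there is no bound state or ghost. For $\pi K$ we also take $\alpha_0>-5/2$.
\item[(B)] The reduced residue $\gamma$ is the zero-free Omn\`es function that makes $E$ positive above threshold. The phase of $E$ is bounded in the upper half plane. This forbids an exponential factor, which in \cite{LNPS} is removed by the choice of subtraction constants.
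\item[(C)] The second-sheet amplitude $t/(1+2i\rho t)$ has the observed pole $g^2/[16\pi(s_M-s)]$, and hence the conjugate pole at $s_p=s_M^*$ in the upper half plane.
\end{itemize}

The earlier works impose in addition $\im\alpha=\rho\beta$ along the whole cut. We need this relation only just above threshold, where it defines the second sheet in (C). From now on we use the variable $x=s-\sth$ and denote the pole position by
\[
z=s_p-\sth=re^{i\theta}.
\]

\paragraph{The residue.}
We first express $E$ through the trajectory below threshold, where $\alpha$ is real and increasing. At $x=-y<0$ the factor $\hat s^{\alpha}$ has phase $-\pi|\alpha|$. Moving to the left, each zero of $1/\Gamma$, at $\alpha=-5/2,-7/2,\dots$, adds $\pi$. The phase of $E$ is therefore $-\pi\vartheta(y)$, with $\vartheta=|\alpha|$ up to the first zero and $3/2\le\vartheta\le5/2$ beyond it. For $\pi K$, $\hat s$ has phase $2\pi$ on $0<s<(m_K-m_\pi)^2$, so there $\vartheta=2|\alpha|\le5$. In all cases
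\begin{equation}
\vartheta(y)\ge\min\{|\alpha(-y)|,\,3/2\}.
\label{phase}
\end{equation}
By (A), $\alpha$ maps the upper half plane into itself, so $E$ has no zeros there. By (B), $\arg E$ is then a bounded harmonic function, equal to the Poisson integral of its boundary values. Thus
\begin{equation}
E(x)=E_0\exp\int_0^\infty dy\,\vartheta(y)\left[\frac1{y+x}-\frac1{y+s_0}\right],\qquad E_0>0 .
\label{E}
\end{equation}
We trade $y$ for the angle $\omega=\arg(z+y)\in(0,\theta)$, that is, $y=r\sin(\theta-\omega)/\sin\omega$. Eq.~\eqref{E} gives
\begin{equation}
\Pi\equiv-\arg E(z)=\int_0^\theta\vartheta\,d\omega,\qquad
V\equiv-\frac{zE'(z)}{E(z)}=\frac1{\sin\theta}\int_0^\theta\vartheta\,e^{i(\theta-2\omega)}d\omega .
\label{PiV}
\end{equation}

\paragraph{The trajectory.}
Being increasing and negative, $\alpha$ has a finite limit $\alpha_{\rm th}\le0$ at threshold. Subtracting Eq.~\eqref{disp} there, we find
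\begin{equation}
m(x)\equiv\frac{\alpha}{x}=\alpha'+\int_0^\infty\frac{d\sigma(x')}{x'-x},\qquad
d\sigma=\Big[\,|\alpha_{\rm th}|\,\delta(x')+\frac{\im\alpha}{\pi x'}\Big]dx'\ge0 .
\label{m}
\end{equation}
Moreover $\alpha'\ge0$, since otherwise $\alpha$ would turn positive as $x\to-\infty$. We trade $x'$ for the angle $\tau=-\arg(x'-z)\in(0,\pi-\theta]$ and define the positive measure $dn=r\,d\sigma/|x'-z|$, to which we add a weight $\alpha'r$ at $\tau=0$. Using $|x'-z|=r\sin\theta/\sin\tau$ and $x'+y=r\sin\theta\,(\cot\tau+\cot\omega)$, Eq.~\eqref{m} becomes
\begin{equation}
r\,m(z)=\int e^{i\tau}dn\equiv Ne^{i\mu},\qquad
|\alpha(-y)|=\sin(\theta-\omega)\int\frac{dn}{\sin(\tau+\omega)},
\label{n}
\end{equation}
where $N=|\alpha(z)|$ and $0\le\mu\le\pi-\theta$.

\paragraph{The pole conditions.}
Let $K=\rho\,(s-s_A)/x$, so that $1+2i\rho t=1-2iKE/m$. By (C), this function vanishes at $z$ with derivative $-8\pi i/(\rho\,g^{*2})$. The observed pole thus enters through two numbers,
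\begin{equation}
\mu_*=\frac\pi2+\arg K(z),\qquad
T=\frac{8\pi i\,z}{\rho(z)\,g^{*2}}-\frac{zK'(z)}{K(z)} .
\label{data}
\end{equation}
The zero requires $m(z)=2iK(z)E(z)$, and so $\mu+\Pi=\mu_*$ modulo $2\pi$. For both poles considered below $\theta<97^\circ$, and the $\pi K$ interval where $\vartheta$ may exceed $5/2$ spans less than $12^\circ$ in $\omega$. Hence $0\le\mu+\Pi<2\pi$ and no multiple of $2\pi$ appears. The derivative requires
\begin{equation}
-zm'(z)/m(z)=T+V .
\label{der}
\end{equation}
Finally, Eq.~\eqref{m} implies the Schwarz--Pick inequality $|m'(z)|\le\int d\sigma/|x'-z|^2=\im m(z)/\im z$. Altogether,
\begin{equation}
\mu+\Pi=\mu_*,\qquad \sin\theta\,|T+V|\le\sin\mu .
\label{master}
\end{equation}
This is our basic constraint. A steep trajectory makes $\vartheta$ large, which lowers $\mu$ and increases $\re V$. If $\re T$ is positive and sizable, the inequality then fails. We now turn this into two explicit bounds.

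\paragraph{Bound on the linear term.}
Once inelasticity is allowed, distant parts of the cut can imitate a linear term. We therefore bound the larger quantity
\begin{equation}
\aeff=\alpha'+\int_\Lambda^\infty\frac{d\sigma(x')}{x'+Y_0}\ \ge\ \alpha',\qquad \Lambda=1.5\GeV^2,\quad Y_0=3.6\GeV^2 .
\label{aeff}
\end{equation}
This is the mean slope over $-Y_0<x<0$ produced by the linear term together with the whole cut beyond $\Lambda$.

Suppose that $\aeff\ge\lambda$, where $3/(2\lambda)\le Y_0$, and that we already know $\mu\ge\mu_1$. Let $M$ be the weight that $dn$ gives to $x'<\Lambda$. We use Eq.~\eqref{n} for that part and Eq.~\eqref{m} for the rest, whose contribution to $|\alpha(-y)|$ increases with $y$. This gives
\begin{equation}
|\alpha(-y)|\ge\lambda\min(y,Y_0)+M\sin(\theta-\omega).
\label{env}
\end{equation}
We claim that
\begin{equation}
M\ge\lambda c,\qquad c=\frac{r\sin\mu_1}{\sin(\theta+\mu_1)},
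\label{M}
\end{equation}
either if $\mu_1=0$, which is trivial, or if
\begin{equation}
\theta+\mu_1\ge\pi/2\quad\text{and}\quad (x'-r^2/c)(x'+Y_0)\ge|x'-z|^2\ \text{ for }x'\ge\Lambda .
\label{side}
\end{equation}
Indeed, $\int\sin(\tau-\mu_1)\,dn=N\sin(\mu-\mu_1)\ge0$. Since $\tau-\mu_1\le\pi-\theta-\mu_1\le\pi/2$, the region $x'<\Lambda$ contributes at most $M\sin(\theta+\mu_1)$. The rest contributes
\[
-r\sin\mu_1\left[\alpha'+\int_\Lambda^\infty d\sigma\,\frac{x'-r^2/c}{|x'-z|^2}\right]\le-\lambda r\sin\mu_1 ,
\]
and Eq.~\eqref{M} follows.

Now define
\[
\vartheta_1=\lambda\,[\min(y,Y)+c\sin(\theta-\omega)],\qquad Y=\frac3{2\lambda}-c .
\]
This function never exceeds $3/2$, so Eqs.~\eqref{phase}, \eqref{env} and \eqref{M} give $\vartheta\ge\vartheta_1$. Its integrals \eqref{PiV} are elementary. With $L=z\ln(1+Y/z)$,
\begin{align}
\Pi_1&=\lambda\left[\im L+Y\arg(z+Y)+c\,(1-\cos\theta)\right],\label{Pi1}\\
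V_1&=\lambda\left[L+c\,\frac{(1-\cos\theta)(2+e^{i\theta})}{3\sin\theta}\right].\label{V1}
\end{align}
Choose any angle $0\le\phi\le\pi-\theta$ and set
\begin{equation}
\mu_2=\mu_*-\Pi_1,\qquad T_\phi=\sin\theta\,\re(e^{-i\phi}T),\qquad R=T_\phi+\sin\theta\,\re(e^{-i\phi}V_1).
\label{R}
\end{equation}
The difference $\vartheta-\vartheta_1$ is non-negative and its integral is $\Pi-\Pi_1=\mu_2-\mu$. Also, $\cos(\theta-2\omega-\phi)\ge\cos(\theta+\phi)$. Projecting $T+V$ on the direction $e^{i\phi}$ in Eq.~\eqref{master}, we obtain
\begin{equation}
\mu\le\mu_2,\qquad \sin\mu-(\mu_2-\mu)\cos(\theta+\phi)\ge R .
\label{test}
\end{equation}
Starting from $\mu_1=0$, the second inequality gives a lower limit on $\mu$, which serves as the next $\mu_1$. If at some step no $\mu$ satisfies both inequalities, the supposition is false and $\aeff<\lambda$.

\paragraph{Bound on the slope at the resonance.}
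The nearby cut also contributes to the slope. To include it we consider
\begin{equation}
\bar\alpha'=\re\frac{d\alpha}{ds}\bigg|_{s_p}=\frac Nr\,\re(e^{i\mu}W),\qquad W=1-T-V,
\label{local}
\end{equation}
on the first sheet, where the second form follows from $\alpha=xm$ and Eq.~\eqref{der}. By the Poisson formula, $\bar\alpha'$ is the slope of $\re\alpha$ on the real axis, averaged with a Breit--Wigner weight of center $\re s_p$ and half-width $\im s_p$.

Since $\int dn\ge N$, Eqs.~\eqref{phase} and \eqref{n} give $\vartheta\ge\tilde N\sin(\theta-\omega)$, with $\tilde N=\min(N,3/2)$. For $0\le\chi\le\pi-\theta$, the last term in
\[
\cos(\chi+\theta-2\omega)=\cos(\chi+\theta)+2\sin\omega\,\sin(\chi+\theta-\omega)
\]
is non-negative. Inserting this in Eq.~\eqref{PiV}, we find
\begin{equation}
\sin\theta\,\re(e^{i\chi}W)\le G_\chi-k_\chi\tilde N,
\label{W}
\end{equation}
where
\begin{align*}
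G_\chi&=\sin\theta\,\re[e^{i\chi}(1-T)]-(\mu_*-\mu)\cos(\theta+\chi),\\
k_\chi&=\int_0^\theta2\sin\omega\,\sin(\theta-\omega)\sin(\chi+\theta-\omega)\,d\omega
=\frac23(1-\cos\theta)^2\,\frac{\sin(\chi+\theta/2)}{\sin(\theta/2)} .
\end{align*}
We write $|W|^2=|1-W|^2-1+2\re W$ and use Eq.~\eqref{master} together with Eq.~\eqref{W} at $\chi=0$:
\begin{equation}
0\le|W|^2\le C-\frac{2k_0\tilde N}{\sin\theta},\qquad
C=\frac{\sin^2\mu}{\sin^2\theta}-1+\frac{2G_0}{\sin\theta}.
\label{C}
\end{equation}
If $C<3k_0/\sin\theta$, as will be the case, this forces $\tilde N=N$. Eq.~\eqref{W} at $\chi=\mu$ then gives $r\sin\theta\,\bar\alpha'\le N(G_\mu-k_\mu N)$, and Eq.~\eqref{C} gives $(r\bar\alpha')^2\le N^2(C-2k_0N/\sin\theta)$. Maximizing each over $N$, we arrive at
\begin{equation}
\bar\alpha'\le\max_\mu\ \min\left\{\frac{G_\mu^2}{4\,r\,k_\mu\sin\theta},\ \frac{C^{3/2}\sin\theta}{\sqrt{27}\,r\,k_0}\right\},
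\label{localbound}
\end{equation}
where $\mu$ runs over the values in $[0,\min(\mu_*,\pi-\theta)]$ with $C\ge0$.

\section{$f_0(500)$ and $K_0^*(700)$ Regge slopes}

Table~\ref{tab:input} lists the input and the resulting quantities of Eq.~\eqref{data}. We use $m_\pi=139.57$~MeV, $m_K=496$~MeV and the leading-order Adler zeros, $s_A=m_\pi^2/2$ for $\pi\pi$ and $s_A=0.236\GeV^2$ for $\pi K$. For the $\sigma$ we take the pole and complex coupling from Table~3 of \cite{Hoferichter}. They derive from the dispersive analysis \cite{GM} that was also the input of \cite{proc,LNPS}.

For the $\kappa$ we take the pole used in \cite{PR17}. The phase of its coupling follows from the amplitude that pole was extracted from \cite{PR16},
\[
t=\frac{s-s_A}{B-i\rho\,(s-s_A)},\qquad
B=\left[0.411+0.162\,\frac{v-1.15\sqrt{v_0^2-v^2}}{v+1.15\sqrt{v_0^2-v^2}}\right]\mathrm{GeV}^2,
\]
where $v=(s-m_K^2+m_\pi^2)/(s+m_K^2-m_\pi^2)$ and $v_0$ is its value at $s=1.21\GeV^2$. For this amplitude the first term of $T$ equals $(1+zK'/K-zB'/B)/2$, with $zB'/B=0.129+0.066\,i$. As a check, this gives $|g|^2=25.1\GeV^2$, to be compared with the $25.0\pm0.6\GeV^2$ quoted in \cite{PR17}.

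\begin{table}[ht]
\centering
\caption{Input poles and couplings, and the quantities derived from them.}
\label{tab:input}
\begin{tabular}{lcc}\toprule
 & $f_0(500)$ & $K_0^*(700)$\\\midrule
$\sqrt{s_M}$ (MeV) & $458(14)-279(10)\,i$ & $680(15)-334(8)\,i$\\
$g$ (GeV) & $3.61(13)\,e^{-1.30(5)i}$ & $5.01\,e^{-1.40\,i}$\\\midrule
$r$ (GeV$^2$) & $0.2612$ & $0.4573$\\
$\theta$ & $78.07^\circ$ & $96.67^\circ$\\
$\mu_*$ & $84.07^\circ$ & $97.04^\circ$\\
$zK'/K$ & $-0.042+0.097\,i$ & $0.222+0.036\,i$\\
$T$ & $0.560+0.008\,i$ & $0.325-0.051\,i$\\\bottomrule
\end{tabular}
\end{table}

We choose $\phi=\pi/2-\theta$ for the $\sigma$ and $\phi=0$ for the $\kappa$. The upper half of Table~\ref{tab:steps} shows the successive applications of Eq.~\eqref{test}. Each row is a direct evaluation of Eqs.~\eqref{Pi1}--\eqref{R}. The second condition in Eq.~\eqref{side} is linear in $x'$ and holds for both poles if $r^2/c\le0.95\GeV^2$, so both conditions are met in every row with $\mu_1>0$. In all rows the left side of the second inequality in Eq.~\eqref{test} increases with $\mu$ up to $\mu_2$. A contradiction is therefore reached as soon as $R>\sin\mu_2$. For the central input we conclude that
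\begin{equation}
\alpha'\le\aeff<0.42\GeV^{-2}\quad(\sigma),\qquad\quad
\alpha'\le\aeff<0.45\GeV^{-2}\quad(\kappa).
\label{result}
\end{equation}

\begin{table}[ht]
\centering
\caption{Successive applications of Eq.~\eqref{test}. The upper half uses the observed $T_\phi$. The lower half uses the reduced values discussed at the end of the text.}
\label{tab:steps}
\begin{tabular}{cccccccl}\toprule
 & $\lambda$ (GeV$^{-2}$) & $T_\phi$ & $\mu_1$ & $c$ (GeV$^2$) & $\mu_2$ & $R$ & Outcome\\\midrule
$\sigma$ & 0.42 & 0.537 & $0$ & 0 & $63.5^\circ$ & 0.779 & $\mu>51^\circ$\\
 & & & $51^\circ$ & 0.261 & $59.0^\circ$ & 0.843 & $\mu>57^\circ$\\
 & & & $57^\circ$ & 0.310 & $58.1^\circ$ & 0.855 & $\sin\mu_2=0.849<R$\\[2pt]
$\kappa$ & 0.45 & 0.323 & $0$ & 0 & $59.9^\circ$ & 0.590 & $\mu>32^\circ$\\
 & & & $32^\circ$ & 0.310 & $52.1^\circ$ & 0.688 & $\mu>41.5^\circ$\\
 & & & $41.5^\circ$ & 0.454 & $48.6^\circ$ & 0.733 & $\mu>46^\circ$\\
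 & & & $46^\circ$ & 0.542 & $46.4^\circ$ & 0.760 & $\sin\mu_2=0.724<R$\\\midrule
$\sigma$ & 0.80 & 0.250 & $0$ & 0 & $52.3^\circ$ & 0.646 & $\mu>40^\circ$\\
 & & & $40^\circ$ & 0.190 & $46.6^\circ$ & 0.730 & $\sin\mu_2=0.726<R$\\[2pt]
$\kappa$ & 0.80 & 0 & $0$ & 0 & $43.1^\circ$ & 0.461 & $\mu>25^\circ$\\
 & & & $25^\circ$ & 0.227 & $34.2^\circ$ & 0.582 & $\sin\mu_2=0.562<R$\\\bottomrule
\end{tabular}
\end{table}

For the slope at the resonance we use $dC/d\mu=(\sin2\mu+\sin2\theta)/\sin^2\theta$. Over the whole range of $\mu$ this gives $C<0.92$ for the $\sigma$ and $C<1.41$ for the $\kappa$, below the respective values $3k_0/\sin\theta=1.29$ and $2.51$. So Eq.~\eqref{localbound} applies. We split the range at $\mu_0=57.5^\circ$ for the $\sigma$ and $\mu_0=49^\circ$ for the $\kappa$.

For $\mu\le\mu_0$, $C$ has no interior maximum and $C(0)<C(\mu_0)$, where $C(\mu_0)=0.428$ and $1.123$, respectively. The second entry of Eq.~\eqref{localbound} is then at most $0.48$ and $0.60\GeV^{-2}$. For $\mu\ge\mu_0$ one has $0<G_\mu<1.1$, $dG_\mu/d\mu<-0.7$ and $d\ln k_\mu/d\mu>-0.9$. The first entry thus decreases from its values at $\mu_0$, which are again $0.48$ and $0.60\GeV^{-2}$. Rounding upward,
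\begin{equation}
\bar\alpha'<0.49\GeV^{-2}\quad(\sigma),\qquad\quad
\bar\alpha'<0.61\GeV^{-2}\quad(\kappa).
\label{result2}
\end{equation}

The uncertainties of the $\sigma$ input, propagated linearly and treated as independent, move the limit in Eq.~\eqref{result} by about $0.06\GeV^{-2}$ and that in Eq.~\eqref{result2} by about $0.1\GeV^{-2}$. The $\kappa$ limits refer to the parameterization of \cite{PR16} and share its model dependence.

The elastic best fits of \cite{proc,LNPS,PR17} satisfy Eq.~\eqref{result}, as they must. The bounds show in addition that no other branch of solutions and no choice of $\im\alpha$ in the inelastic region can give either meson an ordinary slope. In particular, the $\kappa$ solution with $\alpha'=0.9\GeV^{-2}$ is ruled out by the pole itself once the phase of $g$ is used.

Finally, we examine how much background the conclusion tolerates. Suppose that the $S$-matrix is $S_B(s)\,(1+2i\rho t)$, with $t$ as in Eq.~\eqref{model} and $S_B$ regular and non-zero at $s_p$. The only change in our derivation is that the first term of $T$ is divided by $S_B(s_p)\equiv\eta\,e^{-i\psi}$. Then
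\begin{align*}
T_\phi&=0.517\,\eta^{-1}\cos(\psi-0.5^\circ)+0.020&&(\sigma),\\
T_\phi&=0.543\,\eta^{-1}\cos(\psi-1.6^\circ)-0.220&&(\kappa).
\end{align*}
By the lower half of Table~\ref{tab:steps}, $\aeff\ge0.8\GeV^{-2}$ is impossible whenever $T_\phi\ge0.25$ for the $\sigma$, or $T_\phi\ge0$ for the $\kappa$. For both mesons this includes every rotation $|\psi|\le60^\circ$ at $\eta=1$, and every rescaling $\eta\le2$ at $\psi=0$. A background could also move the zero of $\beta$ to the left of $s_A$, or remove it. For the $\sigma$ this is covered as well: it adds one unit to $\vartheta$ on an interval, which preserves Eq.~\eqref{phase} and keeps $\mu+\Pi<\mu_*+2\pi$.

The $\rho(770)$ offers a rough estimate of the rotation to expect. For a narrow $P$-wave, the pole condition gives $\arg g^2\simeq\theta(1-2\nu)$ to first order in $\theta$, where $\nu=d\ln\im\alpha/d\ln x$ at the resonance. The analogue of Eq.~\eqref{E} for $\alpha_\rho\simeq0.52+0.9\,s/\mathrm{GeV}^2$ has $\nu\simeq0$. It therefore predicts $\arg g^2\simeq0.2$, whereas the observed value is $-0.18(4)$ \cite{Hoferichter}. The single-pole approximation thus misses this phase by $20^\circ$--$25^\circ$. A rotation of that size could lift the local limits of Eq.~\eqref{result2} into the ordinary range, but it is well within the margin for $\aeff$. Backgrounds that invalidate Eq.~\eqref{phase} lie outside our proof, as they lie outside the fits of \cite{proc,LNPS,PR17}.

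\end{document}
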